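\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, enumitem}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\normalfont{(\arabic*)}}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
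\newcommand{\ep}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Hinf}{H^\infty}
\newcommand{\linf}{\ell^\infty}
\newcommand{\qand}{\quad\text{and}\quad}
\newcommand{\qfor}{\quad\text{for}\quad}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Multiplier algebras of discs as Banach spaces]
{Multiplier algebras of embedded discs\\ as Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Hartz and Shalit found uncountably many multiplier biholomorphic discs in the
ball of $\ell^2$ whose multiplier algebras are distinct as algebras.
We construct a continuum of multiplier biholomorphic discs in the ball of $\bC^2$ whose
multiplier algebras are distinct even as Banach spaces.
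Indeed, none of them is isomorphic to a complemented subspace of another.
The discs are H\"older continuous up to the boundary, and the biholomorphisms are
bi-Lipschitz for the pseudohyperbolic distance.
We also obtain a continuum of Blaschke products $B$ for which the Banach spaces
$\Hinf/B\Hinf$ are mutually non-isomorphic.
\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

This paper is about how much the complex geometry of a variety in the ball says about its
multiplier algebra. For $1 \le d \le \infty$, let $\cH_d$ be the Drury-Arveson space on
$\bB_d$, with kernel $(1-\ip{z,w})^{-1}$, and let $\M_d$ be its multiplier algebra.
Restriction to a subset $V \subset \bB_d$ yields a Hilbert function space $\cH_V$ with
multiplier algebra $\M_V$. By the Pick property, each element of $\M_V$ extends to an
element of $\M_d$ of the same norm \cite{AM}. For instance, if $\Lambda \subset \bD$ is a
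Blaschke sequence with Blaschke product $B$, then $\M_\Lambda = \Hinf/B\Hinf$.

A \textit{variety} is the common zero set of a family of multipliers. A bijection between two
varieties is a \textit{multiplier biholomorphism} if its coordinates, and those of its
inverse, are multipliers. The interest of this notion comes from \cite{DRS}.

\begin{thm}[Davidson-Ramsey-Shalit] \label{T:DRS}
If $V$ and $W$ are irreducible varieties in $\bB_d$ with $d<\infty$, then every algebra
isomorphism of $\M_V$ onto $\M_W$ is composition with a multiplier biholomorphism.
\end{thm}

This biholomorphism must also be bi-Lipschitz for the pseudohyperbolic distance
\cite[Theorem 6.2]{DHS}. In the converse direction, the principal result of \cite{DHS} is
negative.

\begin{thm}[Davidson-Hartz-Shalit] \label{T:DHS}
The ball $\bB_\infty$ contains an uncountable family of mutually multiplier biholomorphic
discs, no two of which have algebraically isomorphic multiplier algebras.
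\end{thm}

These discs come from the kernels $\sum_n (n+1)^s (z\bar w)^n$ for $s \le 0$.
Hartz \cite{Hartz17} classified a much larger family of examples in $\bB_\infty$, and Hartz
and Lupini \cite{HL} studied the complexity of the classification problem.
The examples cannot always be moved into a finite dimensional ball: for the Dirichlet space,
$s=-1$, this is ruled out in \cite{Hartz21}. In finite dimensions, Mironov \cite{Mironov}
produced a continuum of discs with non-isomorphic algebras by means of self-crossings on the
boundary. A crossing prevents the inverse of the parametrization from being a multiplier
\cite[Theorem 5.1]{DHS}. The converse of Theorem~\ref{T:DRS} is posed as a problem in
\cite{DHS}, in \cite[Section 7]{SS} and in \cite{Mironov}.

The known ways of telling these algebras apart depend on the multiplication, typically
through the character space, and do not distinguish the underlying Banach spaces.
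For $s<-1$, the mutually non-isomorphic algebras of \cite[Section 8]{DHS} are in fact all
linearly isomorphic to Hilbert space. We strengthen Theorem~\ref{T:DHS} by discarding the
multiplication altogether, and we do so in the smallest possible dimension.

\begin{thm} \label{T:main}
For each $S \subset \bN$, there is a proper holomorphic embedding $f_S$ of $\bD$ onto a
variety $V_S \subset \bB_2$, so that the following hold.
\begin{enumerate}
\item $f_S$ is bi-Lipschitz for the pseudohyperbolic distance. It extends to an injective
H\"older continuous map on $\ol{\bD}$, which is analytic across $\bT \setminus \{\pm1\}$.
\item $f_S^{-1}$ is a multiplier, and $f_{S'} \circ f_S^{-1}$ is a multiplier biholomorphism
for all $S$ and $S'$.
\item If $S \setminus S'$ is infinite, then the Banach space $\M_{V_S}$ is not isomorphic to
a complemented subspace of $\M_{V_{S'}}$.
\end{enumerate}
\end{thm}

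There is a continuum of infinite subsets of $\bN$ with pairwise finite intersections.
Hence we obtain:

\begin{cor} \label{C:main}
For $2 \le d \le \infty$, the ball $\bB_d$ contains a continuum of discs which are multiplier
biholomorphic to $\bD$ and to each other, and whose multiplier algebras are mutually
non-isomorphic as Banach spaces.
\end{cor}

In place of characters, we use a numerical invariant $\kappa$, introduced in
Section~\ref{S:invariant}. It measures how well a Banach space sits as a complemented
subspace of an analytic function space defined by size conditions alone.
In Section~\ref{S:nets}, we show that $\kappa(\M_\Lambda)$ is large when $\Lambda$ is a net
in a thick annulus very close to the circle, but that it becomes bounded after a small
perturbation of the Blaschke product. So the obstruction cannot be seen by complemented
subspaces of small dimension. This allows a sequence of obstructions to be switched on and off
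independently.

The rest of the paper places these nets inside a disc. In Section~\ref{S:discs}, we build a
disc $V \subset \bB_2$ over a curve in $\bD$, which meets $\bD \times \{0\}$ in a prescribed
set $\Lambda$. In Section~\ref{S:mult}, we show that $\M_V \simeq \M_\Lambda \oplus \cC$ with
$\kappa(\cC)<\infty$. The curves are chosen in Section~\ref{S:spirals}.

We write $d(\cdot,\cdot)$ for pseudohyperbolic distance. Lengths and separation in $\bD$
refer to the hyperbolic metric $2|dz|/(1-|z|^2)$. Direct sums are $\linf$ sums unless we say
otherwise. The positive constants $c$ and $C$ may change from line to line.

\section{A Banach space invariant} \label{S:invariant}

Say that $E$ \textit{$K$-factors through} $Y$ if there are operators $u:E\to Y$ and
$v:Y \to E$ with $vu=\id_E$ and $\|u\|\,\|v\| \le K$.

\begin{defn}
Let $I$ be a countable set, and let $\W$ be a family of weights $w: I \to [0,\infty)$.
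For a family $g=(g_i)_{i\in I}$ of functions on $\bT$, put
$|g|_w = \big(\sum_i w(i) \|g_i\|_2^2\big)^{1/2}$.
The families in $\Hinf$ for which
\[ \|g\| = \max\Big\{ \sup_{i\in I} \|g_i\|_\infty ,\ \sup_{w \in \W} |g|_w \Big\} < \infty \]
form a Banach space, which we call a \textit{standard space}.
For a Banach space $E$, let $\kappa(E)$ be the infimum of all $K$ such that $E$ $K$-factors
through some standard space.
\end{defn}

Countable direct sums of standard spaces are standard. Thus
$\kappa(\bigoplus E_k) \le \sup_k \kappa(E_k)$, and $\kappa(\Hinf) = \kappa(\linf_n) = 1$.
We also have
\begin{equation} \label{E:BMO}
 \kappa(L^\infty/\Hinf) < \infty .
\end{equation}
Indeed, $H^1$ is isomorphic to dyadic $H^1$ by Maurey's theorem \cite{Maurey}.
So $L^\infty/\Hinf$ is isomorphic to dyadic BMO, the space of scalar families indexed by
dyadic intervals with norm $\sup_Q \big(\sum_{Q' \subset Q} |x_{Q'}|^2 |Q'|/|Q| \big)^{1/2}$.
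This is the range of the contractive projection $g \mapsto (g_i(0))$ on a standard space.

The useful feature of standard spaces is that their elements can be truncated.
The next lemma is a variant of the method of Bourgain's analytic partition of unity
\cite{Bourgain}; see also \cite{KX}.

\begin{lem} \label{L:truncate}
For every $0 \le \alpha \in L^1(\bT)$, there is an $\tilde\alpha \ge 0$ with
$\|\tilde\alpha\|_1 \le 2\|\alpha\|_1$ and the following property.
If $g \in \Hinf$ and $|g| \le p+e$ on $\bT$, where $p,e \ge 0$ are bounded, then there is an
$h \in \Hinf$ such that
\begin{gather*}
 \|h\|_\infty \le C \|p\|_\infty, \qquad \|h\|_2 \le C\|p\|_2, \qquad
 \|g-h\|_2 \le C \|e\|_2, \\
 \int |g-h|^2 \alpha \le C \int e^2 \tilde\alpha .
\end{gather*}
The constant $C$ is absolute.
\end{lem}

\begin{proof}
We begin with the first three estimates, and may suppose that $\|p\|_\infty=1$.
If $\|e\|_2 \ge \|p\|_2$, take $h=0$. Otherwise take $h = \theta g$, where $\theta$ is outer,
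$\theta(0)>0$ and $\log|\theta| = -\log^+|g|$. Then $\|h\|_\infty \le 1$ and
$\|h\|_2 \le \|g\|_2 \le 2\|p\|_2$. Moreover $|g-h| \le |1-\theta| + 2e$, and
\[ \|1-\theta\|_2 \le \|\log \theta\|_2 \le \sqrt2\, \|\log^+|g|\|_2 \le \sqrt2\, \|e\|_2 .\]

Now let $\alpha \ne 0$. Take $H \in H^2$ with $\re H = \sqrt\alpha$ on $\bT$ and $H(0)>0$,
and put $\tilde\alpha = |H|^2 \ge \alpha$. Consider the rational functions
\[
 \tau(\zeta) = \frac{\zeta^2}{(1+\zeta)^4}, \quad
 \Psi(\zeta) = \big(1-(1+\zeta)^{-4}\big)^4, \quad
 \sigma(\zeta) = \frac{\Psi(2\zeta)-\Psi(\zeta)}{\tau(\zeta)} .
\]
Both $|\sigma|$ and $|\tau|$ are at most $C\min\{|\zeta|^2,|\zeta|^{-2}\}$ for
$\re\zeta\ge0$. Hence the $\Hinf$ functions $\sigma_j = \sigma(2^{-j}H)$ and
$\tau_j = \tau(2^{-j}H)$, for $j \in \bZ$, satisfy
\begin{gather*}
 \sum \sigma_j\tau_j = 1, \qquad \sum \big(|\sigma_j|+|\tau_j|\big) \le C, \\
 |\sigma_j|\,\alpha \le C4^j, \qquad \sum 4^j |\tau_j|^2 \le C \tilde\alpha .
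\end{gather*}
Apply the first paragraph to $|\tau_j g| \le |\tau_j|p + |\tau_j|e$ to obtain $h_j$, and let
$h = \sum \sigma_j h_j$. Then $\|h\|_\infty \le C\|p\|_\infty$, and
\[ |h|^2 \le C \sum |h_j|^2 \qand |g-h|^2 \le C \sum |\sigma_j|\, |\tau_j g - h_j|^2 .\]
Integration gives the two unweighted $L^2$ estimates, as well as
\[ \int |g-h|^2\alpha \le C \sum 4^j \|\tau_j e\|_2^2 \le C\int e^2 \tilde\alpha. \qedhere\]
\end{proof}

We will also need a routine perturbation argument.

\begin{lem} \label{L:perturb}
Let $N$ and $N'$ be closed subspaces of a Banach space $Z$, such that each unit vector in
either one is within distance $\eta$ of the other. Suppose that an $m$-dimensional space $E$
$K$-factors through $Z/N$, and that $4m^2K\eta \le 1$. Then $E$ $8K$-factors through $Z/N'$.
\end{lem}

\begin{proof}
Let $q,q'$ be the quotient maps, and let $vu=\id_E$ with $\|u\|=1$ and $\|v\|\le K$.
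Using an Auerbach basis, lift $u$ to $\tilde u : E \to Z$ with $\|\tilde u\| \le 2m$.
If $\|x\|=1$, then $\tilde u x = z+n$ with $\|z\|\le2$, $n \in N$ and $\|n\| \le 4m$.
So $u' = q'\tilde u$ has norm at most $3$. The restriction of $vq$ to $N'$ has norm at most
$K\eta$, and so it extends to $r:Z \to E$ with $\|r\| \le mK\eta$.
Then $vq-r = v'q'$ with $\|v'\| \le 5K/4$. Finally,
$\|\id_E - v'u'\| = \|r\tilde u\| \le 1/2$, so $u'$ and $(v'u')^{-1}v'$ give the
factorization.
\end{proof}

\section{Nets in annuli} \label{S:nets}

Our lower bound for $\kappa$ is in the spirit of Pe{\l}czy\'nski's theorem that $\Hinf$ has no
local unconditional structure \cite{Pel}, although the argument is different.
A Cauchy kernel with a pole at $a \in \bD$ has large norm in $\M_\Lambda$ when $B(a)$ is
small. Yet on $\Lambda$ it is dominated by the kernel with the reflected pole, which has
small norm. For most $a$, this domination nearly survives an embedding into a standard
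space, where we can truncate.

\begin{prop} \label{P:lower}
Let $M \ge 1$, and let $J \ge M^6$ be an integer. Let $\Lambda$ be a finite subset of
$\{ 1-2^{-J-1} \le |z| < 1\}$ such that
\begin{equation} \label{E:M}
 \sum_{\lambda\in\Lambda} (1-|\lambda|^2) \le M \qand
 \|F\|_{\M_\Lambda} \le M \|F\|_\infty \ \text{ for } F \in \M_\Lambda .
\end{equation}
If its Blaschke product satisfies $|B(z)| \le \ep$ for $|z| \le 1-2^{-J}$, then
$\kappa(\M_\Lambda) \ge c/\ep$, where $c$ is absolute.
\end{prop}

\begin{proof}
Suppose that $\M_\Lambda$ $K$-factors through a standard space $Y$ via $u$ and $v$, with
$\|u\|=1$. We regard elements of $Y$ as functions on $I \times \bT$.
The diagonal embedding identifies $Y$ with a weak-$*$ closed subspace of
$L^\infty(I\times\bT) \oplus \bigoplus_{w} L^2(w)$. By the principle of local reflexivity
\cite[II.E]{Woj}, we may take $v$ to be weak-$*$ continuous with $\|v\| \le 2K$.
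So for $\lambda \in \Lambda$,
\[
 |(vg)(\lambda)| \le \int |g| \alpha_\lambda + q_\lambda(g),
 \quad\text{where}\quad q_\lambda(g) = \sum_w c_{\lambda,w} |g|_w ,
\]
with $\alpha_\lambda \ge0$, $c_{\lambda,w}\ge 0$ and
$\|\alpha_\lambda\|_1 + \sum_w c_{\lambda,w} \le 3K$.
Put $m_\lambda = 1-|\lambda|^2$ and $\alpha = \sum m_\lambda\alpha_\lambda$.
Applying Lemma~\ref{L:truncate} on each copy of $\bT$ gives $\tilde\alpha$ with
$\|\tilde\alpha\|_1 \le 6KM$.

Let $\bE$ denote the uniform average over $a = (1-2^{-j})e^{i\theta}$, where $1\le j\le J$ and
$\theta\in[0,2\pi]$. Let $P_a(z) = (1-|a|^2)/|1-\bar az|^2$. Its mean in $\theta$ is at
most $1$. Since $|a|\,|\lambda-z| \le |1-\bar a\lambda| + |1-\bar az|$, the smaller of
$P_a(\lambda)$ and $P_a(z)$ is at most $C\min\{2^j, 2^{-j}|\lambda-z|^{-2}\}$.
Summing over $j$ yields
\begin{equation} \label{E:scales}
 \bE\, |\lambda - z| P_a(\lambda) P_a(z) \le C/J \qfor \lambda, z \in \bD .
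\end{equation}

Define functions on $\Lambda$ by
\[
 \phi_a(z) = \frac{1-|a|^2}{z-a}, \qquad \psi_a(z) = \frac{1-|a|^2}{1-\bar az}, \qquad
 D_{a,\lambda} = \phi_a - \frac{\phi_a(\lambda)}{\psi_a(\lambda)}\, \psi_a .
\]
Then $\|\psi_a\|_{\M_\Lambda} \le 2$. As $d(a,\Lambda) \ge 1/3$, we have
$|\phi_a| \le 3|\psi_a|$ and $|D_{a,\lambda}| \le 12$ on $\Lambda$, and also
\begin{equation} \label{E:D}
 |D_{a,\lambda}(z)| = \frac{(1-|a|^2)^2|\lambda-z|}{|1-\bar az|\,|z-a|\,|\lambda-a|}
 \le 9|\lambda-z| P_a(z) |\psi_a(\lambda)| .
\end{equation}
Let $e_a = \max\{0, |u\phi_a| - 3|u\psi_a|\}$. Observe that $e_a \le |uD_{a,\lambda}|$ for
\textit{every} $\lambda\in\Lambda$. We show that $e_a$ is small on average in two senses.

For almost every $\omega \in I\times\bT$, the functional $F \mapsto (uF)(\omega)$ is a
measure $\nu$ on $\Lambda$ of norm at most $M$. Hence
\begin{align*}
 e_a(\omega)^2 &\le e_a(\omega) \int |\phi_a(\lambda)|\, d|\nu|(\lambda)
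 \le \iint |\phi_a(\lambda)|\, |D_{a,\lambda}(z)| \,d|\nu|(z)\, d|\nu|(\lambda) \\
 &\le 27 (1-|a|^2) \iint |\lambda-z| P_a(\lambda)P_a(z) \,d|\nu|(z)\, d|\nu|(\lambda) .
\end{align*}
By \eqref{E:scales}, it follows that
\begin{equation} \label{E:small1}
 \bE\, \frac1{1-|a|^2} \int e_a^2\, \tilde\alpha \le CKM^3/J .
\end{equation}
Next, $q_\lambda(uF) \le 3KM\|F\|_\infty$, and an $\ell^1$ sum of Hilbert spaces embeds
isometrically in an $L^1$ space. By Grothendieck's theorem, operators from $\linf_n$ to $L^1$
have $2$-summing norm at most an absolute multiple of their norm \cite[III.F]{Woj}.
So Pietsch's theorem provides a probability measure $\nu_\lambda$ on $\Lambda$ with
$q_\lambda(uF) \le CKM \|F\|_{L^2(\nu_\lambda)}$. By \eqref{E:D},
\[
 q_\lambda(e_a)^2 \le q_\lambda(uD_{a,\lambda})^2
 \le CK^2M^2 \int |\lambda-z| P_a(z)\,d\nu_\lambda(z) .
\]
Using \eqref{E:scales} and the Cauchy-Schwarz inequality, we get
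\begin{equation} \label{E:small2}
 \bE\, P_a(\lambda)\, q_\lambda(e_a) \le CKM J^{-1/2} .
\end{equation}

Now apply Lemma~\ref{L:truncate} to $|u\phi_a| \le 3|u\psi_a| + e_a$ in each coordinate.
We obtain $u\phi_a = h_a + r_a$, where
\[
 \|h_a\|_Y \le C, \qquad q_\lambda(r_a) \le Cq_\lambda(e_a), \qquad
 \int |r_a|^2\alpha \le C \int e_a^2\,\tilde\alpha .
\]
We test the identity $\phi_a = vh_a + vr_a$ against the functional
\[
 \chi_a(F) = \sum_{\lambda\in\Lambda}
 \frac{(1-|a|^2) F(\lambda)}{(1-\bar a\lambda)^2 B'(\lambda)} .
\]
For $F \in \Hinf$, this equals
$\frac1{2\pi i}\int_\bT \frac{(1-|a|^2)F(z)}{(1-\bar az)^2B(z)}\,dz$, so $\|\chi_a\| \le 1$.
For $F = \phi_a$, the integral has modulus at most $2$, and there is an additional residue
$1/B(a)$. Thus $|\chi_a(\phi_a)| \ge \ep^{-1}-2$. Also, $(m_\lambda|B'(\lambda)|)^{-1}$ is
the norm of the indicator function of $\{\lambda\}$, and so is at most $M$. Therefore
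\[
 \ep^{-1} - 2 \le CK + M \sum_\lambda m_\lambda P_a(\lambda)
 \Big( \int |r_a|\alpha_\lambda + Cq_\lambda(e_a) \Big) .
\]
Since $(1-|a|^2)P_a \le 4$, we have
\[
 \sum_\lambda m_\lambda P_a(\lambda) \int |r_a|\alpha_\lambda \le
 C \Big( K \sum_\lambda m_\lambda P_a(\lambda) \Big)^{1/2}
 \Big( \frac1{1-|a|^2}\int e_a^2\,\tilde\alpha \Big)^{1/2} .
\]
Substitute this and average over $a$. By \eqref{E:small1} and \eqref{E:small2},
\[ \ep^{-1} - 2 \le CK(1+M^3J^{-1/2}) \le CK . \qedhere \]
\end{proof}

Fix $R \ge 1$. For the rest of this section, constants may depend on $R$.
For integers $J \ge 1$ and $T \ge 3$, let
\[ A_{J,T} = \{ z : 2^{-J-T-1} \le 1-|z| \le 2^{-J-1} \} .\]
A \textit{$(J,T)$-net} is an $R$-separated subset of $A_{J,T}$ which comes within distance
$2R$ of every point of $A_{J,T}$.

\begin{lem} \label{L:net}
Let $\Lambda$ be a $(J,T)$-net with Blaschke product $B$. Then
\begin{enumerate}
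\item \eqref{E:M} holds with a constant $M = M(T)$ independent of $J$;
\item $|B(z)| \le e^{-c(J+T-j)}$ for $|z| \le 1-2^{-j}$ and $J \le j \le J+T$;
\item $|B(z)| \ge c$ for $1-2^{-J-T-2} \le |z| \le 1$.
\end{enumerate}
\end{lem}

\begin{proof}
By separation, each of the $T$ dyadic annuli in $A_{J,T}$ contributes at most $C$ to the
Carleson norm of $\sum (1-|\lambda|^2)\delta_\lambda$. So (1) follows from Carleson's
interpolation theorem \cite[Chapter VII]{Garnett}.

Let $\Theta(z) = \sum_\lambda (1-d(z,\lambda)^2)$. Then $|B|^2 \le e^{-\Theta}$.
The function $1-d(z,\cdot)^2$ varies by a bounded factor on hyperbolic discs of radius $2R$,
and its mean on the circle of radius $r$ is $(1-|z|^2)(1-r^2)/(1-r^2|z|^2)$.
Compare $\Theta$ with an integral against hyperbolic area. For $|z| = 1-2^{-j}$, this gives
\[
 \Theta(z) \ge c \int_{1-2^{-j-1}}^{1-2^{-J-T-1}} \frac{dr}{1-r} \ge c(J+T-j) ,
\]
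which proves (2). In (3), we have $d(z,\Lambda) \ge 1/3$, so $|B(z)| \ge e^{-C\Theta(z)}$.
By separation,
\[ \Theta(z) \le C \int_0^{1-c2^{-J-T}} \frac{1-|z|}{(1-r)^2}\,dr \le C. \qedhere \]
\end{proof}

Thus $\kappa(\M_\Lambda) \ge ce^{cT}$ as soon as $J \ge M(T)^6$. This is very unstable.

\begin{prop} \label{P:upper}
Let $B$ be the Blaschke product of a $(J,T)$-net, where $T \ge T_0(R)$.
Then there is a $B_0 \in \Hinf$ such that
\[ \|B-B_0\|_\infty \le Ce^{-cT} \qand \kappa(\Hinf/B_0\Hinf) \le C .\]
\end{prop}

\begin{proof}
Let $L = J+T$. Let $W_j$ be the de la Vall\'ee Poussin operator, whose symbol is $1$ for
$|n| \le 2^j$, $0$ for $|n| \ge 2^{j+1}$, and linear in between. It has norm at most $3$ on
$L^\infty$. Since $W_jB$ is a polynomial of degree less than $2^{j+1}$, its maximum on $\bT$
is at most $16$ times its maximum on $|z| = 1-2^{-j}$.
So $\|W_jB\|_\infty \le Ce^{-c(L-j)}$ for $J \le j \le L$.

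Put $B_0 = B - W_JB$. Then $\|B-B_0\|_\infty \le Ce^{-cT}$ and $W_jB_0 = 0$ for $j<J$.
Consequently $\sum_{j\le L} \|W_jB_0\|_\infty \le C$. For $T$ large, we also have
$|B_0| \ge c$ on $r \le |z| \le 1$, where $r = 1-2^{-L-2}$.

Let $P_-$ be the projection onto negative frequencies. For $F \in L^\infty$, put
$F_0 = W_0P_-F$ and $F_j = (W_j-W_{j-1})P_-F$ for $j \ge 1$. These are convolutions of $F$
with kernels which are uniformly bounded in $L^1$. Define
\[
 \Pi F = \sum_{j<L} (W_{j+1}B_0) F_j \qand QF = \sum_{j<L} (B_0 - W_{j+1}B_0) F_j .
\]
Then $\|\Pi F\|_\infty \le C\|F\|_\infty$, and inspection of the spectra shows that
$QF \in \Hinf$. Moreover $QF$ differs from $B_0W_{L-1}F - \Pi F$ by a polynomial multiple of
$B_0$. So $Q$ induces an operator of norm at most $C$ from $L^\infty/\Hinf$ to
$\Hinf/B_0\Hinf$.

Now let $h \in \Hinf$ and $F = h/B_0$. Then $F$ is analytic and bounded by $C\|h\|_\infty$ on
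$r \le |z|<1$. Hence $|F_j| \le C\|h\|_\infty$ on $|z|=r$. For $j\ge1$, the Schwarz lemma in
the variable $1/z$ gives $\|F_j\|_\infty \le Cr^{2^{j-1}}\|h\|_\infty$ on $\bT$.
Thus $P_-F$ is bounded, $h - B_0P_-F \in B_0\Hinf$, and the analytic function
\[ Ah := B_0P_-F - QF = B_0 \sum_{j \ge L} F_j + \Pi F \]
satisfies $\|Ah\|_\infty \le C\|h\|_\infty$. It depends only on the coset $[h]$.
The maps $[h] \mapsto (Ah,[h/B_0])$ and $(h',[F]) \mapsto [h'+QF]$ therefore show that
$\Hinf/B_0\Hinf$ $C$-factors through $\Hinf \oplus L^\infty/\Hinf$. Now use \eqref{E:BMO}.
\end{proof}

\begin{thm} \label{T:sums}
There is a sequence of pairs $(J_k,T_k)$ with the following property.
Let $S\setminus S'$ be infinite. Let $\Lambda_k$ for $k \in S$, and $\Lambda_k'$ for
$k \in S'$, be $(J_k,T_k)$-nets, and let $Y$ be a Banach space with $\kappa(Y)<\infty$.
Then $\bigoplus_{k\in S} \M_{\Lambda_k}$ is not isomorphic to a complemented subspace of
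$Y \oplus \bigoplus_{k\in S'} \M_{\Lambda'_k}$.
\end{thm}

\begin{proof}
Given $T_k$, let $\ep_k = Ce^{-cT_k}$ dominate both the bound in Lemma~\ref{L:net}(2) for
$j=J$ and the bound for $\|B-B_0\|_\infty$. Let $M_k = \max_{l \le k} M(T_l)$, choose
$J_k \ge M_k^6$, and let $m_k$ bound the cardinality of all $(J_k,T_k)$-nets.
Start with $T_1 \ge T_0$ such that $\ep_1 \le 1/2$, and choose $T_{k+1}>T_k$ so that
\[ 8k\, m_k^2 M_k\, \ep_{k+1} \le 1 .\]

If the conclusion fails, then there is a $K$ such that every $\M_{\Lambda_k}$ $K$-factors
through $Y \oplus \bigoplus_{l\in S'} \Hinf/B_l\Hinf$, where $B_l$ is the Blaschke product of
$\Lambda'_l$. Take $k \in S\setminus S'$ with $k > K$. For all $l>k$, replace $B_l$ by the
function from Proposition~\ref{P:upper}. Lemma~\ref{L:perturb} applies with
$Z = Y \oplus \bigoplus_{S'}\Hinf$ and $\eta = 2\ep_{k+1}$. So $\M_{\Lambda_k}$ $8K$-factors
through the modified sum. The summands with $l>k$ now have $\kappa \le C$. Those with $l<k$
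have $\kappa \le M_{k-1}$ by \eqref{E:M}, and there is none with $l=k$.
By Proposition~\ref{P:lower},
\[
 c(k-1)M_{k-1} \le c/\ep_k \le \kappa(\M_{\Lambda_k}) \le 8K \max\{\kappa(Y), M_{k-1}, C\} .
\]
This is false for large $k$.
\end{proof}

\section{Discs over a curve} \label{S:discs}

It is convenient to parametrize our discs by a strip. Let $\Sigma_r = \{ s : |\im s|<r\}$ and
$\Sigma = \Sigma_1$, and write $t = \im s$. Fix a holomorphic map $\gamma:\Sigma_3\to\bD$ such
that
\begin{equation} \label{E:curve}
 d(\gamma(s),\gamma(\sigma)) \ge c \min\{1,|s-\sigma|\} \qfor s,\sigma \in \Sigma_3 .
\end{equation}
In this section and the next, constants may depend on $\gamma$. Put
\[
 y = 1-|\gamma|^2, \quad \ell(s,\sigma) = 1-\gamma(s)\ol{\gamma(\sigma)}, \quad
 z_n = \gamma(n), \quad y_n = y(n) .
\]
By \eqref{E:curve} and the Schwarz-Pick lemma, $|\gamma'| \asymp y$ on $\Sigma_2$.
In particular, $\log y$ is Lipschitz there. The sequence $(z_n)_{n\in\bZ}$ is separated.
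Hence the matrix
\[ a_{nm} = y_ny_m / |1-z_n\bar z_m|^2 \]
is bounded on $\ell^2$, by the Schur test and the estimate
\[
 \sum_m a_{nm}y_m^{1/2} \le C y_n \int_\bD \frac{(1-|z|^2)^{-1/2}}{|1-z_n\bar z|^2}\,dA(z)
 \le Cy_n^{1/2} .
\]

For $n \ge 1$, let $\B_n$ be the weighted Bergman space with kernel $(1-z\bar w)^{-n-1}$ and
norm $\|G\|^2 = \frac n\pi \int |G|^2 (1-|z|^2)^{n-1}dA$.
There is an absolute $R_0\ge1$ such that every $R_0$-separated sequence is interpolating for
$\B_1$ \cite{Rochberg}. It is then interpolating for every $\B_n$, since bounds for the
normalized Gram matrix persist under Schur products with positive matrices having unit
diagonal. Fix $Z \subset \bZ$ such that $\Lambda = \gamma(Z)$ is $R_0$-separated.

Let $O$ be a zero-free holomorphic function on $\Sigma$ such that $\log|O|^2$ is the Poisson
integral of $\log y|_{\partial\Sigma}$. Since $\log y$ is Lipschitz, $|O|^2 \asymp y$.
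Let $b(s) = \prod_{n\in Z} \pm\tanh\frac{\pi(s-n)}4$ be the Blaschke product of $Z$ in
$\Sigma$. Define
\[ g = bO, \qquad f = (\gamma,g), \qquad V = f(\Sigma), \qquad U = \log(|g|^2/y) .\]

\begin{lem} \label{L:g}
The function $g$ extends holomorphically to $\Sigma_2$, and
\begin{enumerate}
\item $|g(s)| \asymp y(s)^{1/2}\min\{1,\dist(s,Z)\}$ on $\Sigma_{3/2}$;
\item $U \le -c(1-|t|)$ for $|t|\le1$, and $U \ge c(|t|-1)$ for $1 \le |t|<2$.
\end{enumerate}
In particular, $f$ maps $\Sigma$ into $\bB_2$ and $\partial\Sigma$ into $\partial\bB_2$.
\end{lem}

\begin{proof}
On $\Sigma$, (1) is clear. The function $\log(|O|^2/y)$ is bounded, vanishes on
$\partial\Sigma$, and has Laplacian $4|\gamma'|^2/y^2 \ge c$. By the maximum principle, it is
at most $-c(1-t^2)$. This gives (2) on $\Sigma$.

Let $s^*$ be the reflection of $s$ in one of the boundary lines. The modulus of the
holomorphic function $g(s)\ell(s,s^*)^{-1/2}$ tends to $1$ at that line. So by Schwarz
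reflection, $g(s) = \ell(s,s^*)/\ol{g(s^*)}$ defines the extension, and (1) persists.
Since $|\ell(s,s^*)|^2 \ge y(s)y(s^*)$, we have $U(s) \ge -U(s^*)$.
\end{proof}

We identify functions on $V$ with functions on $\Sigma$. In the coordinates $(z,w)$ of
$\bC^2$, expansion of the kernel gives an orthogonal decomposition
\[ \cH_2 = H^2 \oplus \K, \qquad \K = w\B_1 \oplus w^2\B_2 \oplus \cdots .\]
Our aim is to describe $\K \circ f$. We first treat functions which continue beyond $\Sigma$.
We use H\"ormander's theorem in the following form \cite{Hormander, Demailly}.
Let $\theta$ be smooth and strictly plurisubharmonic on a pseudoconvex domain, let
$\omega = i\partial\bar\partial\theta$, and let $\Phi-\theta$ be plurisubharmonic.
Then a $\bar\partial$-closed $(0,1)$-form $\alpha$ with
$\int|\alpha|_\omega^2e^{-\Phi}<\infty$ equals $\bar\partial v$ for some $v$ with
$\int|v|^2e^{-\Phi}<\infty$.

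\begin{lem} \label{L:extend}
Let $0<\delta<1/4$ and $\Sigma' = \Sigma_{1+\delta}$. Suppose that $F$ is holomorphic on
$\Sigma'$, vanishes on $Z$, and satisfies $\int_{\Sigma'}|F|^2y\,dA<\infty$.
Then $F|_\Sigma \in \K\circ f$.
\end{lem}

\begin{proof}
Write $\|F\|_{(n)}^2 = \int_{\Sigma'} |F|^2y^{n+1}dA$ and $F_0=F$. Suppose that $F_{n-1}$
vanishes on $Z$ and $\|F_{n-1}\|_{(n-1)}<\infty$. By Lemma~\ref{L:g}(1) and subharmonicity,
both $\|F_{n-1}/g\|_{(n)}$ and $\sum_Z |F_{n-1}/g|^2y^{n+1}$ are finite.
So there is a $G_n \in \B_n$ such that $F_n = F_{n-1}/g - G_n\circ\gamma$ vanishes on $Z$.
A change of variables shows that $\|F_n\|_{(n)}<\infty$. For every $k$, we obtain
\[ F = \sum_{n=1}^k g^n\, (G_n\circ\gamma) + g^kF_k .\]
Thus it suffices to extend $g^kF_k$ for one value of $k$.

We now regard $g$ and $F_k$ as functions of $z \in \gamma(\Sigma')$, and write $y = 1-|z|^2$.
Choose $r>1$ so that $|g|^2 \ge r^4y$ for $1+\delta/4 \le |t| \le 1+\delta$.
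On the ellipsoid $\Omega = \{|w|^2<r^2y\}$, let $\theta = -\log y + |w|^2/y$.
Its Levi form $\omega$ is
\[
 \Big(1+\frac{|w|^2}y\Big)\frac{|dz|^2}{y^2} + \frac1y\Big|dw + \frac{w\bar z}y dz\Big|^2
 \asymp \frac{|dz|^2}{y^2} + \frac{|dw|^2}y .
\]
Let $0\le\chi_0\le1$ be smooth, equal to $1$ for $|t| \le 1+\delta/2$ and to $0$ for
$|t| \ge 1+3\delta/4$. Put $\chi(\gamma(s)) = \chi_0(t)$, and $\chi=0$ off $\gamma(\Sigma')$.
By \eqref{E:curve}, $\gamma$ is injective and is proper on closed substrips.
So $\chi$ is smooth on $\bD$, with $|\nabla\chi| \le C/y$ and $|\Delta\chi| \le C/y^2$. Let
\[ \psi(z,w) = \chi(z) \log\big( |w-g(z)|^2/y \big) .\]
This is bounded above on $\Omega$, and is plurisubharmonic where $|t|<1+\delta/2$.
Where $1+\delta/4 \le |t| < 1+\delta$, we have $|w-g| \asymp y^{1/2}$ and
$|dg/dz| \le Cy^{-1/2}$. There $\psi$ is bounded and
$i\partial\bar\partial\psi \ge -C\omega$. Hence we can fix $k$ so that
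$\Phi = \psi+(k-2)\theta$ is an admissible weight. Moreover
\[ \int_\Omega |F_k\bar\partial\chi|^2_\omega\, e^{-\Phi} \le C\|F_k\|_{(k)}^2 .\]
So there is a $v$ with $\int_\Omega|v|^2e^{-\Phi}<\infty$ such that $H = \chi F_k - v$ is
holomorphic. Near $V$, the function $v$ is holomorphic and $|v|^2/|w-g|^2$ is locally
integrable. Thus $H = F_k$ on $V$. Write $H = \sum_{n\ge0} w^nH_n(z)$.
Since $\int_\Omega |H|^2y^{k-2}<\infty$,
\[ \sum_{n\ge0} \frac{r^{2n}}{(n+1)(n+k)} \|H_n\|^2_{\B_{n+k}} < \infty .\]
As $r>1$, we conclude that $w^kH \in \K$.
\end{proof}

Let $H^2_y$ be the space of holomorphic functions on $\Sigma$ for which
$\sup_{|t|<1}\int_{\bR+it} |F|^2y\,|ds|<\infty$. This says that $OF$ lies in the usual Hardy
space of the strip. Let $\N = \{F \in H^2_y : F|_Z=0\}$.
The comparison with the Cauchy kernel in the next proof is the idea of Alpay, Putinar and
Vinnikov \cite{APV}. Lemma~\ref{L:extend} replaces their Fredholm argument.

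\begin{thm} \label{T:Hilbert}
$\K\circ f = \N$. Hence $\cH_V = \{h\circ\gamma : h \in H^2\} + \N$.
\end{thm}

\begin{proof}
The kernel of $\K$ pulls back to
\[
 K(s,\sigma) = \frac{g(s)\ol{g(\sigma)}}{\ell(s,\sigma)L(s,\sigma)},
 \quad\text{where}\quad L(s,\sigma) = \ell(s,\sigma) - g(s)\ol{g(\sigma)} .
\]
For $\sigma\in\partial\Sigma$, the function $L(\cdot,\sigma)$ is $O(y(\sigma))$ on
$|s-\sigma|<1/2$ and vanishes at $\sigma$. Its derivative there is
$\partial_sL(\sigma,\sigma) = -y(\sigma)\,\partial U(\sigma)$, whose modulus is comparable to
$y(\sigma)$ by Lemma~\ref{L:g}. So there is an $r_0\in(0,1/2)$ such that
$|L| \ge c|\ell|\,|s-\sigma|$ for $|s-\sigma| \le r_0$. Also, in general,
\[
 |g(s)g(\sigma)|^2/|\ell(s,\sigma)|^2 =
 e^{U(s)+U(\sigma)} \big(1-d(\gamma(s),\gamma(\sigma))^2\big) ,
\]
and $U \le C\delta$ on $\Sigma' = \Sigma_{1+\delta}$. So by \eqref{E:curve}, we can fix
$\delta<1/4$ such that $|L| \ge c|\ell|$ whenever $s,\sigma \in \Sigma'$ and
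$|s-\sigma| \ge r_0$. Let $n$ and $m$ be the integer parts of $\re s$ and $\re\sigma$.
We have shown that
\begin{equation} \label{E:kernel}
 \sqrt{y(s)y(\sigma)}\,|K(s,\sigma)| \le \frac{Ca_{nm}}{\min\{1,|s-\sigma|\}}
\end{equation}
for $s,\sigma\in\Sigma'$, provided that $\sigma\in\partial\Sigma$ or $|s-\sigma|\ge1$.

To see that $\K\circ f \subset \N$, recall that every holomorphic map $\phi:\bD\to\bB_2$
satisfies
\begin{equation} \label{E:Littlewood}
 \|G\circ\phi\|_{H^2}^2 \le \frac{1+\|\phi(0)\|}{1-\|\phi(0)\|}\, \|G\|^2_{\cH_2} .
\end{equation}
(As in \cite{Jury}, the positive kernel $Q(z,w)=\frac{1-\ip{\phi(z),\phi(w)}}{1-z\bar w}$
dominates $Q(z,0)Q(0,w)/Q(0,0)$. Multiply by $(1-\ip{\phi(z),\phi(w)})^{-1}$, and use
$|Q(z,0)| \ge 1-\|\phi(0)\|$.)
Fix $1/2 \le |t|<1$, and let $\R_n$ be the restriction map from $\K$ to
$L^2([n,n+1]+it,\, y|ds|)$. Apply \eqref{E:Littlewood} to $f$ on $\Sigma_{|t|}$, with base
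point $n$. Since $1-\|f(n)\|^2 \ge cy_n$, and harmonic measure dominates $c|ds|$ on our
segment, we get $\|\R_n\| \le C$. By \eqref{E:kernel}, $\|\R_n\R_m^*\| \le Ca_{nm}$ for
$|n-m|\ge2$. So restriction to the whole line $\bR+it$ is bounded, uniformly in $t$.
The remaining lines are handled by the Poisson formula, because $O\cdot(G\circ f)$ is bounded
on $\Sigma_{1/2}$. Thus $\K\circ f\subset\N$, and taking boundary values defines a bounded map
$\R:\K\to L^2(\partial\Sigma,y|ds|)$.

Conversely, let $F\in\N$. For $s \in \Sigma'\setminus\partial\Sigma$, define
\[
 P(s) = -\frac1{2\pi i}\int_{\partial\Sigma}
 K(s,\sigma)\,\partial_sL(\sigma,\sigma)\,F(\sigma)\,d\sigma .
\]
On $\Sigma$, this equals $(\R^*\phi)\circ f$ for a function $\phi$ with $|\phi|\asymp|F|$.
So $P|_\Sigma\in\K\circ f$. By \eqref{E:kernel} and Young's inequality, the $L^2(y|ds|)$ norm
of $P$ on a horizontal line at distance $\ep$ from $\partial\Sigma$ is $O(\log(2/\ep))$.
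Hence $\int_{\Sigma'}|P|^2y\,dA<\infty$.

The principal part of $-K(s,\sigma)\partial_sL(\sigma,\sigma)$ at $s=\sigma$ is
$1/(\sigma-s)$. So near a point of $\partial\Sigma$, up to a holomorphic function, $P$ is the
Cauchy integral of $F$ over a short boundary segment. By Cauchy's formula on a small
rectangle in $\Sigma$, this is $F1_\Sigma$ up to a holomorphic function.
Therefore $P-F1_\Sigma$ extends holomorphically to $\Sigma'$. It satisfies the hypotheses of
Lemma~\ref{L:extend}, and hence $F\in\K\circ f$.
\end{proof}

\section{The multiplier algebra} \label{S:mult}

We keep the notation of the previous section, and add an assumption.
Suppose that $\bZ$ is the disjoint union of $N_0$ and $N_1 \supset Z$, where
\begin{equation} \label{E:dense}
 \sum_{n\in N_0} y_n\delta_{z_n} \text{ is a Carleson measure} \qand
 \sup_{n\in N_1} d(z_n,\Lambda)<1 .
\end{equation}
For $n\in N_1$, let $\lambda(n)$ be a point of $\Lambda$ nearest to $z_n$.

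Let $X$ be the space of sequences for which $\sum|x_n|^2y_n\delta_{z_n}$ is a Carleson
measure, with
\[ \|x\|_X^2 = \sup\Big\{ \sum_{n\in\bZ} |x_n|^2y_n|h(z_n)|^2 : \|h\|_{H^2}\le1 \Big\} .\]
Then $\ell^1\subset X\subset\linf$ contractively. The Carleson condition is preserved when
mass is moved a bounded hyperbolic distance. So both shifts are bounded on $X$, and hence so
is convolution with $(e^{-cn^2})$.

For $F\in\Hinf(\Sigma)$, let $[F]_n$ be the $L^2(|ds|)$ norm of $F$ on the part of
$\partial\Sigma$ where $n\le\re s\le n+1$. Define
\[
 \cC = \{F\in\Hinf(\Sigma) : [F]\in X\}, \qquad \|F\|_\cC = \max\{\|F\|_\infty,\|[F]\|_X\} .
\]
For $h \in H^2$, the function $OF\cdot(h\circ\gamma)$ is bounded. So it belongs to the Hardy
space precisely when its boundary values are square integrable. It follows that $F\in\cC$ if
and only if $F\cdot(h\circ\gamma)\in H^2_y$ for all $h\in H^2$.
The elements of $\cC$ vanishing on $Z$ form the space $b\,\cC$, which is isometric to $\cC$.

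We will use the partition of unity
\[ \sum_n\eta(s-n)=1, \quad\text{where}\quad \eta(s) = \int_{-1/2}^{1/2}e^{-\pi(s-x)^2}dx .\]
Note that $|\eta(s)| \le Ce^{-3(\re s)^2}$ on $\ol\Sigma$.

\begin{lem} \label{L:C}
$\kappa(\cC)<\infty$.
\end{lem}

\begin{proof}
Identify $\Sigma$ with $\bD$ by $\xi(s) = \tanh(\pi s/4)$. Lebesgue measure on $\bT$ becomes
comparable to $e^{-\pi|\re s|/2}|ds|$. The bounded sequences $(G_n)$ in $\Hinf(\Sigma)$ with
$(\|G_n\|_2)\in X$ form a standard space. Put
\[
 (uF)_n(s) = e^{-s^2}F(s+n), \qquad (vG)(s) = \sum_n e^{(s-n)^2}\eta(s-n)\,G_n(s-n) .
\]
Then $vu=\id$, and both maps are bounded for the sup norms. Finally,
$\|(uF)_n\|_2 \le C\sum_m e^{-c(n-m)^2}[F]_m$ and
$[vG]_n \le C\sum_m e^{-c(n-m)^2}\|G_m\|_2$.
\end{proof}

With $\eta_0(s) = e^{-s^2}\sin(\pi s)/(\pi s)$, set
\[ \beta(s) = \eta(s)+\eta_0(s)-\sum_m\eta(m)\,\eta_0(s-m) .\]
Then $|\beta(s)| \le Ce^{-c(\re s)^2}$ on $\ol\Sigma$ and $\sum_n\beta(s-n)=1$.
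In addition, $\beta(0)=1$ and $\beta$ vanishes at all other integers.

\begin{thm} \label{T:split}
Restriction to $Z$ maps $\M_V$ onto $\M_\Lambda$. Its kernel is $b\,\cC$, and
\[ (\E\phi)(s) = \sum_{n\in N_1}\phi(\lambda(n))\,\beta(s-n) \]
is a bounded right inverse. Hence $\M_V$ is isomorphic to $\M_\Lambda\oplus\cC$ as a Banach
space.
\end{thm}

\begin{proof}
Since $f(Z) = \Lambda\times\{0\}$, restriction is a contraction into $\M_\Lambda$.
Choose hyperbolic discs of a fixed radius about the points $z_n$, so that the $n$th disc
contains $\gamma(s)$ for $s \in \ol\Sigma$ with $|\re s-n|\le1$, and contains $\lambda(n)$ if
$n\in N_1$. Let $o_n(h)$ be the oscillation of a holomorphic function $h$ on this disc.
Then $o_n(h)^2y_n$ is at most $C$ times the mass of $|h'|^2(1-|z|^2)dA$ on the doubled disc,
and these discs have bounded overlap. This measure is finite for $h \in H^2$, and has Carleson
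norm at most $C\|h\|_\infty^2$ for $h \in \Hinf$ \cite[Chapter VI]{Garnett}. So in these two
cases respectively,
\[ \sum_n o_n(h)^2y_n<\infty \qand \|o(h)\|_X \le C\|h\|_\infty .\]

If $h\in H^2$ vanishes on $\Lambda$, then $|h\circ\gamma| \le o_n(h)+1_{N_0}(n)|h(z_n)|$ for
$|\re s-n|\le1$. Thus $h\circ\gamma\in\N$ by \eqref{E:dense}. By Theorem~\ref{T:Hilbert},
$\N$ is therefore the space of all functions in $\cH_V$ vanishing on $Z$.
Every $F \in \Hinf(\Sigma)$ multiplies $\N$ into itself. So if $F$ vanishes on $Z$, it is a
multiplier exactly when it multiplies $H^2\circ\gamma$ into $H^2_y$, that is, when $F\in\cC$.
This identifies the kernel. The norms are equivalent by the closed graph theorem.

Let $\phi\in\Hinf$. Then $\phi\circ\gamma$ is a multiplier of norm at most $\|\phi\|_\infty$,
and $F = \E\phi-\phi\circ\gamma$ vanishes on $Z$ and is bounded by $C\|\phi\|_\infty$.
Let $c_n = \phi(\lambda(n))$ on $N_1$ and $c_n=0$ on $N_0$, so that
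\[ F(s) = \sum_n \big(c_n-\phi(\gamma(s))\big)\,\beta(s-n) .\]
The sequence $x = o(\phi)+\|\phi\|_\infty1_{N_0}$ satisfies $\|x\|_X \le C\|\phi\|_\infty$.
For $m\le\re s\le m+1$, telescoping gives
$|c_n-\phi(\gamma(s))| \le 2\sum_{|l-m|\le|n-m|}x_l$.
Hence $[F]_m \le C\sum_l e^{-c(l-m)^2}x_l$, and $\|F\|_\cC \le C\|\phi\|_\infty$.
Therefore $\|\E\phi\|_{\M_V} \le C\|\phi\|_\infty$. As $\E\phi$ depends only on
$\phi|_\Lambda$, the proof is complete.
\end{proof}

\begin{cor} \label{C:biLip}
The map $f:\Sigma\to\bB_2$ is bi-Lipschitz for the pseudohyperbolic distance $d_\Sigma$.
\end{cor}

\begin{proof}
The upper bound is the Schwarz lemma. If $|\im s|\le1/2$, then
\[
 d_\Sigma(s,\sigma) \le C\min\{1,|s-\sigma|\} \le Cd(\gamma(s),\gamma(\sigma))
 \le Cd(f(s),f(\sigma)) .
\]
Otherwise, let $h$ map $\Sigma$ conformally onto $\bD$ with $h(\sigma)=0$, and put
$F = e^{-(\cdot-s)^2}bh$. Since $\ell^1\subset X$, this function extends to a multiplier on
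$\bB_2$ of norm at most $C$. It vanishes at $\sigma$, and
$|F(s)| \ge c\,d_\Sigma(s,\sigma)$. Now apply the Schwarz lemma to the extension.
\end{proof}

\section{Spirals} \label{S:spirals}

It remains to find curves which fill out the annuli of Section~\ref{S:nets}.
Start with the diameter $(-1,1)$, and replace the two segments
$\pm[1-2^{-J-2},1-2^{-J-T}]$ by the interlaced spirals
\[ \pm(1-2^{-x})e^{2\pi ix}, \qquad J+2\le x\le J+T .\]
Round off the four corners, which are nearly right angles, within hyperbolic discs of a small
fixed radius. Call the resulting curve $\Gamma_{J,T}$. It has the following properties, with
absolute constants. Its geodesic curvature is bounded. Two of its points joined by an arc of
length $l$ are at distance at least $c\min\{1,l\}$, since successive strands differ by $1/2$
in $x$. Its non-real part lies in $A_{J,T}$, keeps a distance $c$ from $\partial A_{J,T}$, and
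comes within a distance $R_1$ of every point of $A_{J,T}$.

Let $R = \max\{R_0,R_1+1\}$, and take $J_k$, $T_k$ and $M_k$ from Theorem~\ref{T:sums} and
its proof. Let $l_k$ be the length of the part of $\Gamma_{J_k,T_k}$ inside the outer circle
of $A_{J_k,T_k}$. For a large absolute constant $C_0$, choose
\[ \rho_k \ge C_0M_k(l_1+\dots+l_k)^2 \quad\text{with}\quad \rho_{k+1}\ge4\rho_k .\]
In the coordinate $\zeta = \log\frac{1+z}{1-z}$, let $\mu_k$ be the automorphism
$\zeta\mapsto\zeta+\rho_k$ of $\bD$. Put $A_k = \mu_k(A_{J_k,T_k})$.
The function $\re\zeta$ is $1$-Lipschitz, so $|\re\zeta-\rho_k|\le l_k$ on $A_k$.
In particular, these annuli are more than $R$ apart.

Fix $S\subset\bN$. Let $\Gamma$ be the curve which runs along $(-1,1)$, except that it follows
$\mu_k(\Gamma_{J_k,T_k})$ through $A_k$ for each $k\in S$. Parametrize it by hyperbolic arc
length, with $\Gamma(0)=0$. The detours are short compared with $\rho_k$, so that
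\begin{equation} \label{E:speed}
 x/2\le\re\zeta(\Gamma(x))\le x \ \text{ for } x\ge0, \qquad
 \zeta(\Gamma(x))=x \ \text{ for } x\le0 .
\end{equation}
For a small absolute constant $\tau\in(0,1)$, define
\[ \gamma(s) = \int_\bR\Gamma(\tau x)\,e^{-\pi(s-x)^2}dx .\]

We check \eqref{E:curve}. Let $s\in\Sigma_3$, $p=\tau\re s$ and $y_*=1-|\Gamma(p)|^2$.
Then $|\Gamma'(p)| = y_*/2$, and the curvature bound gives
$|\Gamma''(p')| \le Cy_*e^{|p'-p|}$. Hence
\[ \gamma(s) = \Gamma(p)+O(\tau y_*) \qand \gamma'(s) = \tau\Gamma'(p)+O(\tau^2y_*) .\]
In particular, $\gamma(\Sigma_3)\subset\bD$ for small $\tau$. There is an absolute $p_0>0$
such that $|\Gamma'(p')-\Gamma'(p)| \le y_*/8$ for $|p'-p|\le p_0$.
So if $\tau|\re(s-\sigma)|\le p_0$, integration of $\gamma'$ gives
$|\gamma(s)-\gamma(\sigma)| \ge \tau y_*|s-\sigma|/4$. Otherwise the hyperbolic distance from
$\gamma(s)$ to $\gamma(\sigma)$ is at least $c\min\{1,p_0\}-C\tau$.
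This proves \eqref{E:curve} when $\tau$ is small enough.

For $k\in S$, let $\Lambda_k$ be a maximal $R$-separated subset of
$\{z_n : n \in \bZ\}\cap A_k$. As $\tau$ is small, $\mu_k^{-1}(\Lambda_k)$ is a
$(J_k,T_k)$-net. Put
\[
 \Lambda = \bigcup_{k\in S}\Lambda_k, \qquad Z=\{n : z_n \in \Lambda\}, \qquad
 N_1 = \Big\{n : z_n\in\bigcup_{k\in S}A_k\Big\} .
\]
The remaining points $z_n$ are separated and lie within a bounded distance of the diameter.
So \eqref{E:dense} holds. Let $f$ be the map from Section~\ref{S:discs}, and define
\[ f_S = f\circ\xi^{-1} \qand V_S = f(\Sigma), \quad\text{where}\quad \xi(s)=\tanh(\pi s/4). \]

\begin{lem} \label{L:blocks}
$\M_\Lambda = \bigoplus_{k\in S}\M_{\Lambda_k}$, with equivalent norms.
\end{lem}

\begin{proof}
Let $p_k = \exp(-(\zeta-\rho_k)^2/\rho_k)$. Then $\sum|p_k|\le C$ on $\bD$, and on $A_k$,
\[ |1-p_k|+\sum_{j\ne k}|p_j| \le Cl_k^2/\rho_k \le 1/(2M_k) .\]
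So if $\phi_k$ are in the unit ball of $\Hinf$, then by \eqref{E:M}, $\sum_j p_j\phi_j$
differs from $\phi_k$ by at most $1/2$ in the norm of $\M_{\Lambda_k}$, for every $k$.
Iteration shows that the restriction map onto the direct sum is surjective.
\end{proof}

Let $\A$ be the algebra of all $F\in\Hinf(\Sigma)$ such that
$F(s) = a+O(e^{-\delta\re s})$ for some $a\in\bC$ and $\delta>0$. It does not depend on $S$.

\begin{lem} \label{L:A}
$\A\subset\M_{V_S}$.
\end{lem}

\begin{proof}
We may assume that $a=0$. If $z_n\in A_k$, then $\rho_k/2\le\tau n\le4\rho_k$ by
\eqref{E:speed}. Define $\phi$ on $\Lambda$ by $\phi(z_n)=F(n)$. Its norm in $\M_{\Lambda_k}$
is at most $CM_ke^{-\delta\rho_k/2}$, which is bounded since $\rho_k\ge M_k$.
So $\phi\in\M_\Lambda$ by Lemma~\ref{L:blocks}. The coefficients of $\E\phi$ are
$O(e^{-\delta n/8})$. Thus $G=F-\E\phi$ is bounded, vanishes on $Z$, and satisfies
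$\sum_{n\ge0}[G]_n<\infty$. The negative integers lie in $N_0$, so $[G]\in X$.
By Theorem~\ref{T:split}, $G$ and $F$ are multipliers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By \eqref{E:speed} and Lemma~\ref{L:g},
\[ |g|+\|f'\| \le Cy^{1/2} \le Ce^{-c|\re s|} \quad\text{on } \ol\Sigma .\]
So $f(s)$ tends exponentially fast to $(\pm1,0)$ as $\re s\to\pm\infty$, and
$\|f_S'(z)\| \le C|1-z^2|^{c-1}$. Thus $f_S$ is H\"older continuous on $\ol\bD$.
It is injective there and $f_S'\ne0$ in $\bD$, by \eqref{E:curve}.
By Lemma~\ref{L:g}, it is proper, and is analytic across $\bT\setminus\{\pm1\}$.
Together with Corollary~\ref{C:biLip}, this proves (1).

We have also shown that the coordinates of $f_{S'}\circ\xi$ belong to $\A$ for every $S'$,
and clearly $\xi\in\A$. So (2) follows from Lemma~\ref{L:A}.

To see that $V_S$ is a variety, let $(z_*,w_*)\in\bB_2\setminus V_S$. The coordinates of
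$f_S-(z_*,w_*)$ lie in the disc algebra and have no common zero in $\ol\bD$.
So there are polynomials $q_1,q_2$ such that
\[ h = (\gamma-z_*)\,q_1(\xi)+(g-w_*)\,q_2(\xi) \]
satisfies $|h-1|\le1/2$. The functions $q_i(\xi)/h$ belong to $\A$, and so extend to
$H_i\in\M_2$. Then the multiplier $1-(z-z_*)H_1-(w-w_*)H_2$ vanishes on $V_S$, but not at
$(z_*,w_*)$.

Finally, by Theorem~\ref{T:split} and Lemmas~\ref{L:C} and~\ref{L:blocks},
\[ \M_{V_S} \simeq \cC\oplus\bigoplus_{k\in S}\M_{\Lambda_k}
 \quad\text{with}\quad \kappa(\cC)<\infty .\]
Each $\M_{\Lambda_k}$ is isometric to the algebra of a $(J_k,T_k)$-net.
The same holds for $S'$, and so (3) follows from Theorem~\ref{T:sums}.
\end{proof}

Theorem~\ref{T:sums} has two further consequences. Taking $Y=\Hinf$ and $S'=\emptyset$, we
obtain the first.

\begin{cor}
If $S$ is infinite, then $V_S$ is multiplier biholomorphic to $\bD$, but $\M_{V_S}$ is not
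isomorphic to a complemented subspace of $\Hinf$.
\end{cor}

Taking $Y=0$ and using Lemma~\ref{L:blocks}, we obtain a statement in one variable.

\begin{cor}
There is a continuum of Blaschke products $B$ with separated zeros such that none of the
spaces $\Hinf/B\Hinf$ is isomorphic to a complemented subspace of another.
\end{cor}

\begin{rem}
The dimension and the cardinality in Corollary~\ref{C:main} are best possible, since proper
subvarieties of $\bB_1$ are discrete and $\bB_d$ has only a continuum of closed subsets.
The word ``complemented'' cannot be removed from Theorem~\ref{T:main}(3): for infinite $S$,
the space $\M_{V_S}$ both contains $\linf$ and embeds into $\linf$.
Nor can H\"older continuity be replaced by $C^2$ smoothness, as the algebras would then be
isomorphic to $\Hinf$ by \cite{APV} and \cite[Corollary 3.2]{DHS}.

Our H\"older exponent is small, and we have not tried to optimize it. We also have not
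determined the Banach space types of the algebras in \cite{DHS} for $-1\le s<0$.
\end{rem}

\end{document}
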